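\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Graphon systems with nondegenerate noise]{Graphon mean field systems with nondegenerate noise: sharp rates in the cut norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusions in $\R^d$ that interact through a dense or not-so-dense graph and are driven by nondegenerate noise. The law of large numbers of Bayraktar, Chakraborty and Wu is given a sharp rate and is extended to rough interactions. Suppose the interaction acts through a drift of class $C^\alpha$, where $\alpha=0$ means bounded and measurable. Then the mean square distance to the graphon particle system is at most of order $(n\beta_n)^{-1}+\eps^{\min\{1,4(2+\alpha)/d\}}$, with an extra factor $\sqrt{\log(1/\eps)}$ when $d=4(2+\alpha)$. Here $n\beta_n$ is the order of the degrees and $\eps$ is the distance in cut norm to the limiting graphon. Interaction in the diffusion coefficient is treated as well, and all exponents are shown to be optimal. For Lipschitz coefficients the critical dimension is twelve, or eight if the diffusion coefficient interacts. Without noise the linear rate fails already in dimension five.
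\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work is about the accuracy of the graphon approximation for the particle system
\begin{align}
X_i^n(t)&=X_i^n(0)+\int_0^t\frac1{n\beta_n}\sum_{j=1}^n\xi_{ij}^n\,b(X_i^n(s),X_j^n(s))\,ds\notag\\
&\quad+\int_0^t\Big(\sigma_0(X_i^n(s))+\frac1{n\beta_n}\sum_{j=1}^n\xi_{ij}^n\,\sigma(X_i^n(s),X_j^n(s))\Big)dB_i(s),\qquad 1\le i\le n.\label{eq:n}
\end{align}
The states lie in $\R^d$ and the $B_i$ are independent Brownian motions. The weights $\xi_{ij}^n\in[0,1]$ are independent up to symmetry, and their means are $\beta_n$ times the values of a step kernel $G_n$.

Bayraktar, Chakraborty and Wu \cite{BCW} considered the dense case ($\beta_n=1$, $\sigma_0=0$) and the not-so-dense case ($n\beta_n\to\infty$, $\sigma=0$, $\sigma_0$ nondegenerate), both with Lipschitz coefficients. They proved that \eqref{eq:n} converges to a graphon particle system whenever $G_n\to G$ in the cut norm. These laws of large numbers \cite[Theorems 3.1 and 4.1]{BCW} come without a rate. Rates are given there when $G_n$ is read off a piecewise Lipschitz graphon: the mean square error is then $O(1/n)$ in the dense case and $O((n\beta_n)^{-1/q})$, for every $q>1$, in the not-so-dense case.

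The theory has since been extended to nonlinear interactions \cite{CDP}, unbounded graphons \cite{CT} and more general graph sequences \cite{JPS,Zhou}, for Lipschitz or smoother coefficients. Estimates in entropy and Fisher information appear in \cite{LYZ,Grass}. The quantitative bounds in the cut norm that are closest to ours are those of Bet, Coppini and Nardi \cite{BCN}, who prove $\frac12$-H\"older continuity in $W_2$ for oscillators on the circle, and those of \cite{OR,BK}, which apply when the interaction is the Fourier transform of a finite measure. Rough coefficients have been studied on the complete graph. Hao, R\"ockner and Zhang \cite{HRZ} obtain the optimal rate for a bounded measurable drift and moments of order below two, and \cite{CF,Huang} treat H\"older coefficients. To our knowledge, none of these works determines how the cut norm error depends on the dimension, the smoothness and the noise.

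Our first main result (Theorem \ref{thm:main}) does so. Let $b\in C^\alpha$ and $\sigma\in C^\gamma$, where $C^1$ means bounded and Lipschitz, and suppose the noise is nondegenerate. Put $\theta=2+\alpha$ if $\sigma\equiv0$, and $\theta=\min\{2+\alpha,1+\gamma\}$ otherwise. For matching initial states, the mean square error is at most a constant times
\begin{equation}\label{eq:omega}
\frac1{n\beta_n}+\omega_\theta(\|G_n-G\|_\square),\qquad
\omega_\theta(\eps):=\begin{cases}\eps,&d<4\theta,\\ \eps\sqrt{\log(e+1/\eps)},&d=4\theta,\\ \eps^{4\theta/d},&d>4\theta.\end{cases}
\end{equation}
No continuity is required of the graphon or of the initial laws as functions of the label. When $\sigma\equiv0$, none is required of $b$ either. The same modulus governs the stability of the limit (Theorem \ref{thm:stab}).

Our second main result (Theorem \ref{thm:lower}) is that \eqref{eq:omega} is optimal. For Lipschitz coefficients, the worst cut norm error is therefore as follows, up to a logarithm in the critical dimension.
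\begin{center}
\begin{tabular}{l|c}
nondegenerate noise, interaction in the drift only & $\eps^{\min\{1,12/d\}}$\\
nondegenerate noise, interaction in both coefficients & $\eps^{\min\{1,8/d\}}$\\
no noise & at least $\eps^{\min\{1,4/d\}}$
\end{tabular}
\end{center}
The exponents have a heuristic explanation. A perturbation of cut norm $\eps$ can carry arbitrary-looking signs on $\eps^{-2}$ classes of particles. If the classes sit on a grid, its mesh is $\ell=\eps^{2/d}$, and the perturbation creates a force of size $\ell^\alpha$. The noise erases the grid after time $\ell^2$, so the displacement is $\ell^{2+\alpha}$.

The main new step (Proposition \ref{prop:cut}) makes this rigorous. We split the interaction into parabolic scales, let each particle select its worst scale, and apply Grothendieck's inequality to all scales at once. Grothendieck's inequality was connected with the cut norm in \cite{AN} and has been used for interacting diffusions on graphs, for example in \cite{CLP}. Several other tools are also borrowed. These are Zvonkin's transformation \cite{Zv}, used for particle systems in \cite{HRZ}; Duhamel's formula, as in \cite{Huang}; partial changes of measure, as in \cite{JTT,BCW}; and random labels, as in \cite{BCN}. The lower bounds use Rudin--Shapiro polynomials, as in the classical proof that Bernstein's theorem on absolutely convergent Fourier series is sharp \cite{Kat}.

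We note three limitations. The dense result of \cite{BCW} allows unbounded coefficients and degenerate noise, which we exclude; without noise \eqref{eq:omega} is false. When the diffusion coefficient interacts, we need $b$ to be H\"older continuous of some positive order. Finally, when $\theta$ is an integer, our upper and lower bounds differ by the factor $\sqrt{\log(e+1/\eps)}$ in the single dimension $d=4\theta$.

\subsection{Organization}
Section \ref{sec:limit} introduces the limiting system. Section \ref{sec:LLN} states the law of large numbers and the stability estimate, and Section \ref{sec:opt} states their optimality. The proofs follow in Sections \ref{sec:pf-limit}, \ref{sec:pf-LLN} and \ref{sec:pf-opt}, in the same order.

\subsection{Notation}
Let $I=[0,1]$ and fix $T>0$. For a path $x$ put $\|x\|_{*}=\sup_{t\le T}|x(t)|$, and let $W_{2,T}$ be the associated Wasserstein distance. We write $\langle f,\mu\rangle=\int f\,d\mu$. For a Borel function $f$ let $\|f\|_0=\sup|f|$. If $\alpha>0$ and $k$ is the largest integer strictly below $\alpha$, then $\|f\|_\alpha$ is the sum of the sup norms of the derivatives of order at most $k$ and the $(\alpha-k)$-H\"older seminorms of those of order $k$. Lebesgue norms are always written $\|\cdot\|_{L^r}$. The letters $\kappa$ and $c$ denote positive constants that may vary between occurrences. Unless indicated otherwise, they depend only on $d$, $T$ and the parameters $K,\alpha,\gamma,p$ below.

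\section{Graphon particle systems}\label{sec:limit}

Let $\mathcal G_K$ be the set of symmetric Borel kernels $G\colon I^2\to[0,\infty)$ with $\sup_u\int_IG(u,v)\,dv\le K$. Every graphon belongs to $\mathcal G_1$. The cut norm is $\|D\|_\square=\sup_{S,S'\subset I}|\int_{S\times S'}D|$. The limiting system is
\begin{equation}\label{eq:limit}
dX_u(t)=b_u(t,X_u(t))\,dt+\sigma_u(t,X_u(t))\,dB_u(t),\qquad X_u(0)\sim\mu_u(0),\quad u\in I.
\end{equation}
Here $\mu_u$ is the law of $X_u$, which is required to be measurable in $u$, $\mu_{u,t}$ is its marginal at time $t$, and
\[
b_u(t,x)=\int_IG(u,v)\langle b(x,\cdot),\mu_{v,t}\rangle\,dv,\qquad
\sigma_u(t,x)=\sigma_0(x)+\int_IG(u,v)\langle\sigma(x,\cdot),\mu_{v,t}\rangle\,dv .
\]

\begin{Condition}\label{cond:standing}
\begin{enumerate}[(a)]
\item The map $u\mapsto\mu_u(0)$ is measurable, $G\in\mathcal G_K$, and $\|\sigma_0\|_1\le K$.
\item One of the following holds.
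\begin{enumerate}[(b.1)]
\item $\sigma\equiv0$ and $\|b\|_\alpha\le K$ for some $\alpha\ge0$. Then $\theta:=2+\alpha$.
\item $\|b\|_\alpha+\|\sigma\|_\gamma\le K$ for some $\alpha>0$ and $\gamma\ge1$. Then $\theta:=\min\{2+\alpha,1+\gamma\}$.
\end{enumerate}
\item For all $u,x$ and every measurable family $(\nu_v)$ of probability measures on $\R^d$, the $d\times d$ matrix $\sigma_0(x)+\int_IG(u,v)\langle\sigma(x,\cdot),\nu_v\rangle\,dv$ has an inverse of norm at most $K$.
\end{enumerate}
\end{Condition}

In case (b.1), part (c) says that $\sigma_0^{-1}$ is bounded, as in \cite[Condition 4.1]{BCW}. In the dense model of \cite{BCW} it holds if $\sigma$ is uniformly positive definite and $\inf_u\int_IG(u,v)\,dv>0$.

\begin{Proposition}\label{prop:wp}
Under Condition \ref{cond:standing}, the system \eqref{eq:limit} has a unique solution $(\mu_u)_{u\in I}$. For each $u$, equation \eqref{eq:limit} has a pathwise unique strong solution.
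\end{Proposition}

The next assumption is needed only for rates. For Lipschitz coefficients it reads $p>2$ in both cases, which is the standing assumption \cite[Condition 2.1(a)]{BCW}.

\begin{Condition}\label{cond:moment}
$\sup_u\int|x|^p\,\mu_u(0)(dx)\le K$, where $p>2\theta/3$ in case \textup{(b.1)} and $p>\theta$ in case \textup{(b.2)}.
\end{Condition}

\section{Mean-field particle systems on dense and not-so-dense graphs}\label{sec:LLN}

Let $I_i^n=(\frac{i-1}n,\frac in]$. We compare particle $i$ with the limiting particle whose label is drawn uniformly from $I_i^n$.

\begin{Condition}\label{cond:graph}
\begin{enumerate}[(a)]
\item $G_n\in\mathcal G_K$ takes a constant value $G_{ij}^n$ on each $I_i^n\times I_j^n$, and $1/n\le\beta_n\le1$.
\item The weights $\xi_{ij}^n=\xi_{ji}^n\in[0,1]$, $i\le j$, are independent, and $\E\xi_{ij}^n=\beta_nG_{ij}^n$.
\item The triples $(U_i,X_i^n(0),\bar X_i(0))$ are independent of each other and of the weights. The label $U_i$ is uniform on $I_i^n$, and given $U_i=u$ the law of $\bar X_i(0)$ is $\mu_u(0)$.
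\item These variables are $\F_0$-measurable, and $(B_1,\dots,B_n)$ is an $(\F_t)$-Brownian motion.
\end{enumerate}
\end{Condition}

This covers the weighted, Bernoulli and percolated graphs of \cite{BCW}. It also covers deterministic graphs of maximal degree at most $Kn\beta_n$, on taking $G_{ij}^n=\xi_{ij}^n/\beta_n$.

In case (b.1), \eqref{eq:n} has a unique strong solution \cite{Ver}. In case (b.2) its coefficients are bounded and continuous given the weights, so it has a weak solution, and our results hold for every such solution. Let $\bar X_i$ solve \eqref{eq:limit} with label $U_i$, initial state $\bar X_i(0)$ and noise $B_i$. Put
\[
\mathcal E_n=\frac1n\sum_{i=1}^n\E\|X_i^n-\bar X_i\|_*^2,\qquad \iota_n=\frac1n\sum_{i=1}^n\E|X_i^n(0)-\bar X_i(0)|^2 .
\]

\begin{Theorem}\label{thm:main}
Let Conditions \ref{cond:standing} and \ref{cond:graph} hold.
\begin{enumerate}[(a)]
\item If Condition \ref{cond:moment} holds and $\E[|X_i^n(0)|^p\mid U_i]\le K$ for all $i$, then
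\[
\mathcal E_n\le\kappa\Big(\iota_n+\frac1{n\beta_n}+\omega_\theta(\|G_n-G\|_\square)\Big).
\]
\item Without any moment assumption, suppose that $\iota_n\to0$, $n\beta_n\to\infty$ and $\|G_n-G\|_\square\to0$. Then $\mathcal E_n\to0$, and $\frac1n\sum_i\delta_{X_i^n}\to\bar\mu:=\int_I\mu_u\,du$ weakly on path space, in probability.
\end{enumerate}
\end{Theorem}

\begin{Remark}
\begin{enumerate}[(a)]
\item The choice $X_i^n(0)=\bar X_i(0)$ gives $\iota_n=0$ for every measurable family of initial laws. In \cite{BCW} one has $X_i^n(0)\sim\mu_{i/n}(0)$, where $u\mapsto\mu_u(0)$ is piecewise $W_2$-continuous with bounded second moments, and optimal couplings give $\iota_n\to0$. If $G$ also satisfies \cite[Condition 2.2(b)]{BCW}, Lemma \ref{lem:Z} below allows $\bar X_i$ to be replaced by $X_{i/n}$ in part (b). Thus Theorem \ref{thm:main} contains \cite[Theorem 4.1]{BCW} and removes its regularity assumption on $b$. With only the second moments assumed there, part (a) applies with every $\alpha<1$.
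\item The term $\T_i^6$ in Section \ref{sec:pf-main} is trivially bounded by $\kappa\int_I|G_n-G|(U_i,v)\,dv$. So $\omega_\theta(\|G_n-G\|_\square)$ may be replaced by $\|G_n-G\|_{L^1}$, with no moment assumption. In the setting of \cite[Theorem 4.2]{BCW} this gives $\mathcal E_n\le\kappa/(n\beta_n)$.
\end{enumerate}
\end{Remark}

\begin{Theorem}\label{thm:stab}
Let $\mu$ and $\mu'$ solve \eqref{eq:limit} with the same coefficients and initial laws, and with kernels $G$ and $G'$. If Conditions \ref{cond:standing} and \ref{cond:moment} hold for both, then
\[
\int_IW_{2,T}(\mu_u,\mu_u')^2\,du\le\kappa\,\omega_\theta(\|G-G'\|_\square).
\]
\end{Theorem}

\section{Optimality of the rates}\label{sec:opt}

Put $\underline\omega_\theta=\omega_\theta$, except when $d=4\theta$ and $\theta$ is an integer, in which case $\underline\omega_\theta(\eps)=\eps$.

\begin{Theorem}\label{thm:lower}
Fix $d$, $T$ and one of the cases \textup{(b.1)}, \textup{(b.2)} with its exponents. Let $G\equiv\frac12$. There are $K,c>0$ such that the following hold for every $\eps\in(0,1]$.
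\begin{enumerate}[(a)]
\item There are coefficients, deterministic initial states in $[0,1)^d$, and a graphon $G'$ with $\|G'-G\|_\square\le\eps$, such that Condition \ref{cond:standing} holds for $G$ and $G'$ and
\[
\int_IW_{2,T}(\mu_u,\mu_u')^2\,du\ge c\,\underline\omega_\theta(\eps).
\]
For these data there are particle systems with $\beta_n=1$, $\iota_n=0$, $\|G_n-G\|_\square\le\eps$ and $\liminf_n\mathcal E_n\ge c\,\underline\omega_\theta(\eps)$. If $\theta$ is not an integer, the coefficients do not depend on $\eps$.
\item For all $n$ and $\beta_n$ there is a system with $G_n=G$, $\iota_n=0$ and $\mathcal E_n\ge c/(n\beta_n)$.
\item For $\sigma_0=\sigma=0$, there are a drift with $\|b\|_1\le K$, initial states in $[0,1)^d$, and a graphon $G'$ with $\|G'-G\|_\square\le\eps$, such that $\int_IW_{2,T}(\mu_u,\mu'_u)^2\,du\ge c\,\eps^{\min\{1,4/d\}}$.
\end{enumerate}
\end{Theorem}

\section{Proofs for Section \ref{sec:limit}}\label{sec:pf-limit}

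\subsection{Preliminary estimates}\label{sec:prelim}
Consider the equation
\begin{equation}\label{eq:sde}
dX=\fb(t,X)\,dt+\fs(t,X)\,dB
\end{equation}
with Borel coefficients satisfying $|\fb|+\|\fs(t,\cdot)\|_1+|\fs^{-1}|\le K'$. We speak of the \emph{H\"older case} if, for some $\eta\in(0,1]$, both coefficients are also $\eta$-H\"older in $x$ and $\frac\eta2$-H\"older in $t$, with constant $K'$. In this subsection constants may depend on $K'$, $\eta$ and the exponent $\tau$ below. Let $\mathcal L_s$ be the generator, $P_{s,t}$ the transition operator, and $\Gamma_t(x)=t^{-d/2}e^{-c|x|^2/t}$. We use three known facts.

\begin{enumerate}[(F1)]
\item Equation \eqref{eq:sde} has a pathwise unique strong solution (\cite{Ver}, \cite[Theorem 1.1]{XXZZ}).
\item There is a transition density $\mathsf p$, and $|\nabla_x^k\mathsf p(s,x,t,y)|\le\kappa(t-s)^{-k/2}\Gamma_{t-s}(x-y)$ for $k=0,1$. In the H\"older case this also holds for $k=2$ \cite[Theorem 1.2]{MPZ}.
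\item Let $g$ be bounded and Borel, $\lambda\ge1$ and $q>d+2$. The equation $\partial_sw+\mathcal L_sw-\lambda w=-g$, $w(T)=0$, has a solution whose $W^{1,2}_q$ norm on $[0,T]\times\{|x-z|<1\}$ is at most $\kappa(q,\lambda)\sup|g|$, uniformly in $z$ \cite[Theorem 3.1]{XXZZ}.
\end{enumerate}

By the It\^o--Krylov formula, the solution in (F3) is $w(s)=\int_s^Te^{-\lambda(t-s)}P_{s,t}g(t)\,dt$. Let $f$ be bounded and Borel, and let $\chi(s)$ be a smooth cut-off vanishing for $s$ near $t$ and beyond. Then $\chi(s)P_{s,t}f$ has this form with $g=(\lambda\chi-\chi')P_{\cdot,t}f$. Hence $P_{\cdot,t}f$ is a $W^{1,2}_{q,\mathrm{loc}}$ solution of the backward equation on $[0,t)$. In the H\"older case it is a classical solution by Schauder theory, and so is $w$ when $g=\fb$. Since $\int\nabla_x^k\mathsf p\,dy=0$ for $k\ge1$, (F2) gives
\begin{equation}\label{eq:grad}
|\nabla^kP_{s,t}f|\le\kappa\|f\|_\tau(t-s)^{(\tau-k)/2},\qquad\tau\in[0,1],
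\end{equation}
for $k=1$, and in the H\"older case for $k=2$.

A \emph{perturbation} of \eqref{eq:sde} is a process $Y$ with
\[
dY=(\fb(t,Y)+e(t))\,dt+(\fs(t,Y)+\varsigma(t))\,dB,
\]
where $e,\varsigma$ are progressively measurable and bounded by $K'$, and $\varsigma\equiv0$ unless we are in the H\"older case. Suppose $\varsigma\equiv0$. By Gy\"ongy's theorem \cite{Gy}, applied conditionally on $\F_s$, the time marginals of $Y$ are those of an equation of the form \eqref{eq:sde} with another bounded drift. So (F2) yields
\begin{equation}\label{eq:density}
\PP(Y(t)\in dy\mid\F_s)\le\kappa\,\Gamma_{t-s}(y-Y(s))\,dy\qquad\text{if }\varsigma\equiv0 .
\end{equation}

\begin{Lemma}\label{lem:D}
Let $Y$ be a perturbation of \eqref{eq:sde}, and let $\tau\in[0,1]$, with $\tau>0$ unless $\varsigma\equiv0$. If $\|f\|_\tau<\infty$, then
\[
f(Y(t))=P_{0,t}f(Y(0))+M(t,f)+R(t,f).
\]
Here $R(t,f)$ is a pathwise Lebesgue integral, linear in $f$, with
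\[
|R(t,f)|\le\kappa\|f\|_\tau\int_0^t\big((t-s)^{\frac{\tau-1}2}|e(s)|+(t-s)^{\frac\tau2-1}|\varsigma(s)|\big)\,ds .
\]
The term $M(t,f)$ is a stochastic integral against $B$ over $[0,t]$. Its quadratic variation satisfies $\E[\langle M(t,f)\rangle^{q/2}\mid\F_0]\le\kappa(q)\|f\|_\tau^q$ for all $q\ge2$.
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $P_{s,t}f(Y(s))$ for $s<t$. The drift is
\[
\nabla P_{s,t}f\cdot e+\tfrac12\nabla^2P_{s,t}f:\big((\fs+\varsigma)(\fs+\varsigma)^\top-\fs\fs^\top\big).
\]
Its integral over $[0,t]$ is $R(t,f)$, and \eqref{eq:grad} gives the stated bound. As $s\uparrow t$ we have $P_{s,t}f(Y(s))\to f(Y(t))$ almost surely. This is clear if $\tau>0$. If $\varsigma\equiv0$, it follows from martingale convergence under the equivalent measure for which $Y$ solves \eqref{eq:sde}. The local martingale part is bounded by $\kappa\|f\|_\tau$, because all the other terms are. The Burkholder--Davis--Gundy (BDG) inequality gives the last claim.
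\end{proof}

\begin{Lemma}\label{lem:Z}
Let $X$ solve \eqref{eq:sde} and let $Y$ be a perturbation driven by the same $B$. Then
\[
\E\|X-Y\|_*^2\le\kappa\mathcal D,\qquad \mathcal D:=\E\big[|X(0)-Y(0)|^2+\|e\|_{L^1(0,T)}^2+\|\varsigma\|_{L^2(0,T)}^2\big].
\]
\end{Lemma}

\begin{proof}
Assume $\mathcal D<\infty$. Let $w$ be given by (F3) with $g=\fb$. By \eqref{eq:grad} we can fix $\lambda$ so that $|\nabla w|\le\frac12$. We have
\[
|\nabla w(t,x)-\nabla w(t,y)|\le(\ell(t,x)+\ell(t,y))|x-y|
\]
for a suitable function $\ell$. In the H\"older case $\nabla^2w$ is bounded by \eqref{eq:grad}, and $\ell$ is a constant. Otherwise take $\ell=\kappa(1+\mathsf M|\nabla^2w|)$, where $\mathsf M$ is the local maximal function. The inequality then holds for $x,y$ outside a null set, and $\ell$ is bounded in $L^q$, $q>d+2$, on all unit cylinders \cite[Lemma 2.1]{XXZZ}. The null set is harmless by \eqref{eq:density}.

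Put $H(t)=\int_0^t(1+\ell(s,X(s))^2+\ell(s,Y(s))^2)\,ds$. In both cases
\begin{equation}\label{eq:H}
\E[H(s')-H(s)\mid\F_s]\le\kappa(s'-s)^c,\qquad s\le s' .
\end{equation}
In the second case this follows from \eqref{eq:density} and H\"older's inequality, since $q>d+2$.

Let $\Phi(t,x)=x+w(t,x)$ and $V=\Phi(t,Y)-\Phi(t,X)$. Then $\frac12|X-Y|\le|V|\le\frac32|X-Y|$ and $(\partial_t+\mathcal L_t)\Phi=\lambda w$. By It\^o's formula, the drift of $V$ is bounded by $\kappa(|V|+|e|+|\varsigma|)$ and its diffusion coefficient by $\kappa(\dot H^{1/2}|V|+|\varsigma|)$. For $\Xi(t)=\sup_{s\le t}|V(s)|^2$, which is integrable, the BDG inequality gives
\[
\E\Xi(s')\le4\,\E\Xi(s)+\kappa\mathcal D+\kappa\,\E\int_s^{s'}\Xi\,dH .
\]
The process $\Xi$ is adapted, continuous and increasing. Integration by parts, optional projection and \eqref{eq:H} therefore give
\[
\E\int_s^{s'}\Xi\,dH=\E\Big[\Xi(s)(H(s')-H(s))+\int_s^{s'}(H(s')-H(t))\,d\Xi(t)\Big]\le\kappa(s'-s)^c\,\E\Xi(s').
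\]
This term is absorbed when $s'-s$ is a small constant. Finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:wp}}
Let $\eta=0$ in case (b.1) and $\eta=\min\{\alpha,1\}$ in case (b.2). For a signed measure $\rho$ put $|\rho|_\eta=\sup_{\|f\|_\eta\le1}\langle f,\rho\rangle$. Let $\mathcal M$ be the set of measurable families $(\nu_{u,t})$ of probability measures with $\nu_{u,0}=\mu_u(0)$. In case (b.2) we also require $|\nu_{u,t}-\nu_{u,s}|_\eta\le\kappa_0|t-s|^{\eta/2}$. The coefficients of \eqref{eq:limit} are bounded a priori, and we choose $\kappa_0$ so that every It\^o process obeying these bounds has this property. The set $\mathcal M$ is complete for the metric $\sup_{u,t}e^{-\lambda t}|\nu_{u,t}-\nu'_{u,t}|_\eta$.

Given $\nu\in\mathcal M$, replace $\mu$ by $\nu$ in $b_u$ and $\sigma_u$. For each $u$ this gives an equation of the form \eqref{eq:sde}, which is in the H\"older case under (b.2). Let $\Psi(\nu)$ be the family of marginals of the solutions. The solution of a well-posed martingale problem depends measurably on a Borel parameter, so $\Psi(\nu)\in\mathcal M$.

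The solution for $\nu'$ is a perturbation of the equation for $\nu$, with $|e(s)|+|\varsigma(s)|\le\kappa\sup_v|\nu_{v,s}-\nu'_{v,s}|_\eta$. Taking expectations in Lemma \ref{lem:D} gives
\[
|\Psi(\nu)_{u,t}-\Psi(\nu')_{u,t}|_\eta\le\kappa\int_0^tk(t-s)\sup_v|\nu_{v,s}-\nu'_{v,s}|_\eta\,ds,
\]
where $k(s)=s^{-1/2}$ in case (b.1) and $k(s)=s^{\eta/2-1}$ in case (b.2). As $k$ is integrable, $\Psi$ is a contraction for large $\lambda$. The marginals of any solution form a fixed point of $\Psi$ in $\mathcal M$, so the proposition follows from (F1). \qed

\section{Proofs for Section \ref{sec:LLN}}\label{sec:pf-LLN}

\subsection{The cut norm estimate}
Let $D=G_n-G$ and $\eps=\|D\|_\square$. We use Grothendieck's inequality in the following form. If $\Psi,\Phi$ are bounded measurable maps from $I$ into a separable Hilbert space, then
\begin{equation}\label{eq:Groth}
\Big|\int_{I^2}D(u,v)\langle\Psi(u),\Phi(v)\rangle\,du\,dv\Big|\le8\eps\,\sup_u\|\Psi(u)\|\,\sup_v\|\Phi(v)\| .
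\end{equation}
For simple maps this is the matrix inequality \cite{AN}, and the general case follows by dominated convergence.

Call a family of subprobability measures on path space \emph{$p$-localized} if they integrate $\|x\|_*^p$ to at most $\kappa$, and their marginals at time $t$ have densities at most $\kappa t^{-d/2}(1+|x|)^{-p}$. By (F2), the family $(\mu_v)$ is always $0$-localized, and it is $p$-localized under Condition \ref{cond:moment}.

Let $r\in\{1,2\}$, $\tau=\theta-2/r$, and let $h\colon\R^d\times\R^d\to\R$ satisfy $\|h\|_\tau\le\kappa$. Let $U$ be uniform on $I$, $Z$ a continuous process and $E$ an event, with an arbitrary joint law. Define
\[
(\mathsf Dh)(u,t,x)=\int_ID(u,v)\langle h(x,\cdot),\mu_{v,t}\rangle\,dv,\qquad
F=\one_E\,\big\|(\mathsf Dh)(U,\cdot,Z(\cdot))\big\|_{L^r(0,T)} .
\]
The same notation is used when $h$ also depends on $t$.

\begin{Proposition}\label{prop:cut}
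\begin{enumerate}[(a)]
\item If $(\mu_v)$ is $p$-localized with $p>\theta$, then $\E F^2\le\kappa\,\omega_\theta(\eps)$.
\item The same bound holds if $r=1$, $p>2\theta/3$, and both $(\mu_v)$ and $(\PP(E,Z\in\cdot\mid U=u))_u$ are $p$-localized.
\item In all cases, $\E F^2\le\kappa(m)\,\omega_\theta(\eps)+\kappa\,\bar\mu(\|x\|_*\ge2^m)$ for every $m\in\mathbb N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: decomposition.} Let $L_0=[-1,1)^d$ and $L_m=[-2^m,2^m)^d\setminus[-2^{m-1},2^{m-1})^d$ for $m\ge1$. Let $F_{l,m}$ be defined as $F$, with $h$ replaced by $h\one_{L_l\times L_m}$. For (a) and (c) we make no cut-off in $x$, and one should read $L_l=\R^d$ and $2^{-lp}=1$ below. For (c) we take $p=0$. Fix $l$ and $m$, and let $E_l$ be the event that $E$ occurs and $Z$ visits $L_l$. Then
\[
\PP(E_l\mid U)\le\kappa2^{-lp},\qquad \mu_{v,t}(L_m)\le\kappa2^{-mp}.
\]

Let $k$ be the largest integer below $\tau$, or $k=0$ if $\tau=0$. On each dyadic cube of side $2^{-j}$ in $\R^{2d}$, let $h^j$ be the Taylor polynomial of $h$ of degree $k$ at a corner. Put $h^j=0$ if $\tau=0$ or $j=-1$. Then $|h-h^j|\le\kappa2^{-j\tau}$. With $t_j=4^{-j}T$, define
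\[
g_j(t)=\one_{L_l\times L_m}\Big[(h^j-h^{j-1})\one_{\{t\le t_{j+1}\}}+(h-h^{j-1})\one_{\{t_{j+1}<t\le t_j\}}\Big],\qquad j\ge0 .
\]
For $t>0$ these sum to $h\one_{L_l\times L_m}$, and $|g_j|\le\kappa2^{-j\tau}$. Let $F_j$ be defined as $F$, with $g_j$ in place of $h$. Since $\int_I|D(u,v)|\,dv\le2K$,
\begin{equation}\label{eq:Fj}
F_{l,m}\le\sum_jF_j,\qquad F_j\le\kappa2^{-mp}2^{-j\tau}t_j^{1/r}\one_{E_l}\le\kappa2^{-mp-j\theta}\one_{E_l}.
\end{equation}

For $t\le t_j$ we represent a signed measure $\rho$ on $\R^d$ by a function $\rho^{[j,t]}$. If $t>t_{j+1}$, this is the density of $\rho$. If $t\le t_{j+1}$, then on each dyadic cube $Q$ of side $2^{-j}$ it is the polynomial of degree at most $k$ that has the same moments as $\rho|_Q$ up to order $k$. By scaling, this polynomial is bounded by $\kappa2^{jd}|\rho|(Q)$. In both cases $\rho$ and $\rho^{[j,t]}$ give the same integral to $g_j(t)$, in either variable. Suppose that $\rho$ is carried by $L_m$ and that $|\rho|$ is dominated by the time-$t$ marginal of a $p$-localized measure. Then in both cases
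\begin{equation}\label{eq:L2}
\|\rho^{[j,t]}\|_{L^2}^2\le\kappa\,2^{jd}\,2^{-mp}\,|\rho|(L_m).
\end{equation}

\emph{Step 2: selecting one scale.} Let $F^*=\sup_j2^{-j\theta}F_j$. By \eqref{eq:Fj},
\[
F_{l,m}\le\sum_j\min\{\kappa2^{-mp-j\theta},\,2^{j\theta}F^*\}\le\kappa(2^{-mp}F^*)^{1/2}.
\]
Hence, for every integer $J\ge0$,
\begin{equation}\label{eq:select}
\E F_{l,m}^2\le\kappa2^{-mp}S_J+\kappa2^{-lp-2mp}2^{-2J\theta},\qquad S_J:=\E\max_{j\le J}2^{-j\theta}F_j .
\end{equation}
Let $\Lambda$ be the first index attaining the maximum. Write $f_j(t)=(\mathsf Dg_j)(U,t,Z(t))$. On $E\cap\{\Lambda=j\}$ put $s_j=\operatorname{sgn}f_j$ if $r=1$, and $s_j=f_j/\|f_j\|_{L^2}$ if $r=2$, with $0/0=0$. Put $s_j=0$ off this event. Then $s_j(t)=0$ unless $t\le t_j$ and $Z(t)\in L_l$, and $\|s_j\|_{L^2}\le t_j^{1/r-1/2}$. Define
\[
\rho_{j,u,t}(dx)=\E[s_j(t);\,Z(t)\in dx\mid U=u],\qquad q_j(u)=\PP(E_l,\Lambda=j\mid U=u).
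\]
We have $\sum_jq_j(u)\le\kappa2^{-lp}$ and
\begin{equation}\label{eq:SJ}
S_J=\int_{I^2}D(u,v)\sum_{j\le J}2^{-j\theta}\int_0^{t_j}\!\!\iint g_j(t,x,y)\,\rho_{j,u,t}(dx)\,\mu_{v,t}(dy)\,dt\,du\,dv .
\end{equation}

\emph{Step 3: two factorizations.} First write the triple integral in \eqref{eq:SJ} as an inner product in $L^2([0,t_j]\times L_m)$ of
\[
\Psi_j(u)=\int g_j(t,x,y)\,\rho_{j,u,t}(dx)\quad\text{and}\quad\Phi_j(v)=(\one_{L_m}\mu_{v,t})^{[j,t]}(y).
\]
Minkowski's inequality and \eqref{eq:L2} give
\[
\|\Psi_j(u)\|\le\kappa2^{-j\tau}2^{md/2}t_j^{1/r-1/2}q_j(u),\qquad\|\Phi_j(v)\|\le\kappa\,t_j^{1/2}2^{jd/2}2^{-mp}.
\]
Absorb the factor $2^{-j\theta}$ and move constants from $\Psi_j$ to $\Phi_j$. The two bounds become $q_j(u)$ and $\kappa2^{-mp}2^{md/2}2^{j(d/2-2\theta)}$. Applying \eqref{eq:Groth} in the direct sum over $j\le J$ gives
\begin{equation}\label{eq:SJbound}
S_J\le\kappa\,2^{-(l+m)p}\,\eps\,2^{ad/2}\Big(\sum_{j\le J}2^{j(d-4\theta)}\Big)^{1/2}
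\end{equation}
with $a=m$.

In case (b) we may instead work in $L^2([0,t_j]\times L_l)$, with
\[
\Psi_j(u)=\rho_{j,u,t}^{[j,t]}(x)\quad\text{and}\quad\Phi_j(v)=\int g_j(t,x,y)\,\mu_{v,t}(dy).
\]
Now $|s_j|\le1$, so \eqref{eq:L2} applies to $\rho_{j,u,t}$ on $L_l$, and
\[
\|\Psi_j(u)\|^2\le\kappa\,t_j2^{jd}2^{-lp}q_j(u),\qquad\|\Phi_j(v)\|^2\le\kappa\,t_j2^{ld}2^{-2j\tau}2^{-2mp}.
\]
After the same rescaling, the norms are at most $(2^{-lp}q_j(u))^{1/2}$ and $\kappa2^{-mp}2^{ld/2}2^{j(d/2-2\theta)}$. This gives \eqref{eq:SJbound} with $a=l$. In case (b) we thus take $a=\min\{l,m\}$.

\emph{Step 4: summation.} Put $\delta=\eps2^{ad/2}$. We claim that
\begin{equation}\label{eq:Flm}
\E F_{l,m}^2\le\kappa2^{-lp-2mp}\omega_\theta(\delta)\le\kappa2^{-lp-2mp+2\theta a}\omega_\theta(\eps).
\end{equation}
If $\delta\ge1$, the first inequality follows from \eqref{eq:Fj}. If $\delta<1$, combine \eqref{eq:select} and \eqref{eq:SJbound}. Let $J\to\infty$ when $d<4\theta$ or $\delta=0$, and otherwise take the least $J$ with $2^{-Jd/2}\le\delta$. The second inequality holds because $\omega_\theta(\lambda\eps)\le\lambda^{4\theta/d}\omega_\theta(\eps)$ for $\lambda\ge1$.

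We sum \eqref{eq:Flm} by Minkowski's inequality. In case (a) the resulting series is $\sum_m2^{m(\theta-p)}$, which converges. In case (b) it is
\[
\sum_{l,m}2^{-lp/2-mp+\theta\min\{l,m\}}\le\kappa\sum_{a\ge0}2^{a(\theta-3p/2)}<\infty .
\]
For (c), sum only over the layers $L_0,\dots,L_m$. The rest of $\mathsf Dh(u,t,x)$ is bounded by $\kappa\int_I|D(u,v)|\,\mu_v(\|x\|_*\ge2^m)\,dv$. Its mean square is at most $\kappa\bar\mu(\|x\|_*\ge2^m)$, because the row and column integrals of $|D|$ are at most $2K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}
Write $X_i=X_i^n$, $\Delta=n\beta_n$, $A_{ij}=\xi_{ij}^n/\Delta$, $a_i=\sum_jA_{ij}$ and $\delta_i=|X_i(0)-\bar X_i(0)|$. Then $\E a_i\le K$ and $\operatorname{Var}a_i\le K/\Delta$. Call $i$ \emph{good} if $a_i\le K+1$, and \emph{bad} otherwise. For bad $i$ we have $1+a_i\le(K+2)(a_i-\E a_i)$, so
\begin{equation}\label{eq:bad}
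\E[(1+a_i)^2;\ i\text{ bad}]\le\kappa/\Delta .
\end{equation}
The coefficients of $X_i$ are bounded by $\kappa(1+a_i)$. Bad particles therefore contribute at most $\kappa(\iota_n+1/\Delta)$ to $\mathcal E_n$.

Given $\F_0$, a good particle $X_i$ is a perturbation of equation \eqref{eq:limit} with label $U_i$. Let $P^i_{s,t}$ be the transition operator of that equation, and let $e_i,\varsigma_i,M_i,R_i$ be the objects of Section \ref{sec:prelim}. In case (b.1) we have $\varsigma_i\equiv0$. By Lemma \ref{lem:Z},
\begin{equation}\label{eq:reduce}
\mathcal E_n\le\kappa\Big(\iota_n+\frac1\Delta+\frac1n\E\sum_{i\text{ good}}\big(\|e_i\|_{L^1}^2+\|\varsigma_i\|_{L^2}^2\big)\Big).
\end{equation}

\emph{Step 1: decomposition.} Let $h$ be an entry of $b$ or $\sigma$, and put $h_x=h(x,\cdot)$. The corresponding entry of $e_i(t)$ or $\varsigma_i(t)$ is the value at $x=X_i(t)$ of
\[
\sum_jA_{ij}h_x(X_j(t))-\int_IG(U_i,v)\langle h_x,\mu_{v,t}\rangle\,dv=\sum_{k=1}^6\T_i^k(t,x).
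\]
Here, with $N_i$ the set of good $j\ne i$,
\begin{align*}
\T_i^1&=\sum_{j\in N_i}A_{ij}R_j(t,h_x),\qquad\qquad\T_i^2=\sum_{j\in N_i}A_{ij}M_j(t,h_x),\\
\T_i^3&=\sum_{j\notin N_i}A_{ij}\big[h_x(X_j(t))-P^j_{0,t}h_x(X_j(0))\big],\\
\T_i^4&=\sum_jA_{ij}\big[P^j_{0,t}h_x(X_j(0))-P^j_{0,t}h_x(\bar X_j(0))\big],\\
\T_i^5&=\sum_jA_{ij}P^j_{0,t}h_x(\bar X_j(0))-\int_IG_n(U_i,v)\langle h_x,\mu_{v,t}\rangle\,dv,\qquad\T_i^6=(\mathsf Dh)(U_i,t,x).
\end{align*}
We use the version of $M_j(t,h_x)$ defined pathwise by the identity in Lemma \ref{lem:D}. It is jointly measurable, so it can be evaluated at a random $x$. Let
\[
\mathcal R_i^k=\sum_h\|\T_i^k(\cdot,X_i(\cdot))\|_{L^r(0,T)},
\]
where $r=1$ for entries of $b$ and $r=2$ for entries of $\sigma$.

\emph{Step 2: absorbing $\T^1$.} Let $\eta$ and the integrable function $k$ be as in the proof of Proposition \ref{prop:wp}. Apply Lemma \ref{lem:D} with $\tau=\eta$ for entries of $b$, and with $\tau=1$ for entries of $\sigma$. Uniformly in $x$, we get respectively
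\begin{align*}
|\T_i^1(t,x)|&\le\kappa\sum_{j\in N_i}A_{ij}\int_0^tk(t-s)\big(|e_j(s)|+|\varsigma_j(s)|\big)\,ds,\\
|\T_i^1(t,x)|&\le\kappa\sum_{j\in N_i}A_{ij}\int_0^t\big(|e_j(s)|+(t-s)^{-1/2}|\varsigma_j(s)|\big)\,ds .
\end{align*}
Put $y_i=\|e^{-\lambda t}e_i\|_{L^1}+\|e^{-\lambda t}\varsigma_i\|_{L^2}$. By Young's convolution inequality, for good $i$,
\[
y_i\le\epsilon(\lambda)\sum_{j\text{ good}}A_{ij}y_j+\sum_{k=2}^6\mathcal R_i^k,
\]
where $\epsilon(\lambda)$ is deterministic and tends to $0$ as $\lambda\to\infty$. The restriction of $A$ to good indices has row and column sums at most $K+1$, so its $\ell^2$ operator norm is at most $K+1$. For a large fixed $\lambda$ we obtain
\begin{equation}\label{eq:absorb}
\sum_{i\text{ good}}\big(\|e_i\|_{L^1}^2+\|\varsigma_i\|_{L^2}^2\big)\le\kappa\sum_{k=2}^6\sum_{i\text{ good}}(\mathcal R_i^k)^2 .
\end{equation}

\emph{Step 3: the terms $\T^3$ and $\T^4$.} We have $\mathcal R_i^3\le\kappa(1/\Delta+\sum_{j\text{ bad}}A_{ij})$. By \eqref{eq:grad}, $|\T_i^4|\le\kappa t^{-1/2}\sum_jA_{ij}\delta_j$, and for entries of $\sigma$ the factor $t^{-1/2}$ can be omitted. The Cauchy--Schwarz inequality and the symmetry of $A$ give
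\begin{equation}\label{eq:34}
\E\sum_{i\text{ good}}\big[(\mathcal R_i^3)^2+(\mathcal R_i^4)^2\big]\le\frac{\kappa n}{\Delta^2}+\kappa\sum_j\E\big[a_j\one_{\{j\text{ bad}\}}+a_j\delta_j^2\big]\le\kappa n\Big(\frac1\Delta+\iota_n\Big).
\end{equation}
The last step uses \eqref{eq:bad} and the independence of $a_j$ and $\delta_j$.

\emph{Step 4: the fluctuation terms.} We show that, uniformly in $i$ and $t$,
\begin{equation}\label{eq:fluct}
\E\big[|\T_i^k(t,X_i(t))|^2;\ i\text{ good}\big]\le\kappa/\Delta,\qquad k=2,5 .
\end{equation}
Set $\T_i^2=0$ when $i$ is bad, and let $\mathcal H_i$ be generated by $(U_i,X_i(0),\bar X_i(0))$. Both terms are linear in $h_x$. If $h_x$ is replaced by a fixed function $f$, then for $q\ge2$ and $\tau=\eta/2$,
\begin{equation}\label{eq:fixed}
\E\big[|\T_i^k|^q\mid\mathcal H_i\big]\le\kappa(q)\,\Delta^{-q/2}\|f\|_\tau^q,\qquad k=2,5 .
\end{equation}
For $k=2$, condition on $\F_0$. The $M_j$ are integrals against independent Brownian motions, so their sum has quadratic variation $\sum_jA_{ij}^2\langle M_j\rangle$. Also $\sum_jA_{ij}^2\le(K+1)/\Delta$ for good $i$. The bound follows from the BDG and Minkowski inequalities and Lemma \ref{lem:D}.

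For $k=5$, the summands with $j\ne i$ are independent given $\mathcal H_i$, with means $\int_{I_j^n}G_n(U_i,v)\langle f,\mu_{v,t}\rangle\,dv$. For $j=i$, the summand and this integral are each at most $\|f\|_0/\Delta$ in absolute value. Since $\sum_j\E A_{ij}^q\le K\Delta^{1-q}$, Rosenthal's inequality gives \eqref{eq:fixed}.

It remains to insert $x=X_i(t)$, which is not independent of these fields.

\emph{Case \textup{(b.2)}.} We have $\|h_x-h_{x'}\|_{\eta/2}\le\kappa|x-x'|^{\eta/2}$, so both fields are continuous in $x$. Apply \eqref{eq:fixed} to $h_x$ and to $h_x-h_{x'}$, with $q>\max\{4,2d/\eta\}$. Kolmogorov's criterion gives $\E[\sup_{x\in Q}|\T_i^k(t,x)|^4\mid\mathcal H_i]\le\kappa\Delta^{-2}$ for every unit cube $Q$. Summing over the lattice of unit cubes,
\[
\E\big[|\T_i^k(t,X_i(t))|^2;\ i\text{ good}\mid\mathcal H_i\big]\le\frac\kappa\Delta\sum_Q\PP(X_i(t)\in Q,\ i\text{ good}\mid\mathcal H_i)^{1/2}\le\frac\kappa\Delta .
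\]
The sum is bounded because, for good $i$, all conditional moments of $X_i(t)-X_i(0)$ are bounded.

\emph{Case \textup{(b.1)}.} The field $\T_i^5$ is $\F_0$-measurable. By \eqref{eq:density} and \eqref{eq:fixed},
\[
\E\big[|\T_i^5(t,X_i(t))|^2;\ i\text{ good}\big]\le\kappa\,\E\int|\T_i^5(t,x)|^2\,\Gamma_t(x-X_i(0))\,dx\le\kappa/\Delta .
\]
For $\T_i^2$, condition on $\F_0$ with $i$ good. Let $\mathbb Q$ be the Girsanov measure that removes the whole drift of $X_i$, and removes the term $A_{ji}b(X_j,X_i)$ from the drift of every $X_j$ with $j\ne i$. The squared norm of the Girsanov integrand is at most $\kappa(a_i^2+\sum_jA_{ji}^2)\le\kappa$. Hence $\E_{\mathbb Q}(d\PP/d\mathbb Q)^2\le\kappa$. Under $\mathbb Q$, the processes $X_i$ and $(X_j)_{j\ne i}$ solve separate equations driven by independent Brownian motions. They are therefore independent, by (F1).

For $j\in N_i$, define $\tilde M_j$ as $M_j$, with $e_j$ replaced by $e_j-A_{ji}b(X_j,X_i)$. Let $\tilde\T_i^2$ be the corresponding sum. By \eqref{eq:grad}, $|\tilde\T_i^2-\T_i^2|\le\kappa/\Delta$. The field $\tilde\T_i^2$ is a function of $(X_j)_{j\ne i}$ alone. Under $\mathbb Q$, the $\tilde M_j$ are the stochastic integrals of Lemma \ref{lem:D}, so the argument for \eqref{eq:fixed} applies to them. Thus, conditionally on $\F_0$,
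\[
\E|\tilde\T_i^2(t,X_i(t))|^2\le\kappa\big(\E_{\mathbb Q}|\tilde\T_i^2(t,X_i(t))|^4\big)^{1/2}\le\kappa\sup_x\big(\E_{\mathbb Q}|\tilde\T_i^2(t,x)|^4\big)^{1/2}\le\kappa/\Delta .
\]
This proves \eqref{eq:fluct}.

\emph{Step 5: conclusion.} Integrating \eqref{eq:fluct} in $t$ and combining it with \eqref{eq:reduce}, \eqref{eq:absorb} and \eqref{eq:34} gives
\[
\mathcal E_n\le\kappa\Big(\iota_n+\frac1\Delta+\frac1n\E\sum_{i\text{ good}}(\mathcal R_i^6)^2\Big).
\]
Choose $i$ uniformly at random, and put $U=U_i$, $Z=X_i$ and $E=\{i\text{ good}\}$. Then $U$ is uniform on $I$, and the last term is bounded by a finite sum of quantities $\kappa\E F^2$ as in Proposition \ref{prop:cut}. The required bounds on $\|b\|_{\theta-2}$ and $\|\sigma\|_{\theta-1}$ hold by the definition of $\theta$.

For part (a) in case (b.2), apply Proposition \ref{prop:cut}(a). In case (b.1), the measures $\PP(E,Z\in\cdot\mid U=u)$ are $p$-localized, by \eqref{eq:density} and the moment assumption on $X_i(0)$. So Proposition \ref{prop:cut}(b) applies.

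For part (b), apply Proposition \ref{prop:cut}(c), and let $n\to\infty$ and then $m\to\infty$. This gives $\mathcal E_n\to0$. The $\bar X_i$ are independent and their laws average to $\bar\mu$, so their empirical measure converges to $\bar\mu$ in probability. The same then holds for the $X_i^n$. \qed

\subsection{Proof of Theorem \ref{thm:stab}}
Let $G_n$ be obtained by averaging $\min\{G',\sqrt n\}$ over the blocks $I_i^n\times I_j^n$. Then $G_n\in\mathcal G_K$ and $G_n\to G'$ in $L^1$. Take $\beta_n=n^{-1/2}$, $\xi_{ij}^n=\beta_nG_{ij}^n$ and $X_i^n(0)=\bar X_i(0)$. Let $\mathcal E_n$ and $\mathcal E_n'$ be the errors of this one particle system relative to $G$ and $G'$. The two families of limiting particles provide couplings of $\mu_u$ and $\mu_u'$, so
\begin{equation}\label{eq:triangle}
\int_IW_{2,T}(\mu_u,\mu'_u)^2\,du\le2\mathcal E_n+2\mathcal E_n' .
\end{equation}
By Theorem \ref{thm:main}(a), $\mathcal E_n'\to0$ and $\limsup_n\mathcal E_n\le\kappa\,\omega_\theta(\|G'-G\|_\square)$. \qed

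\section{Proofs for Section \ref{sec:opt}}\label{sec:pf-opt}

\subsection{The construction}
The Rudin--Shapiro polynomial $Q_j(s)=\sum_{k=0}^{2^j-1}\pm e^{2\pi iks}$ satisfies $|Q_j|\le2^{(j+1)/2}$ on $\R$ \cite[Chapter I]{Kat}. For $j\ge0$ define the periodic function
\[
\psi_j(z)=2^{-(j+1)d/2}\operatorname{Re}\Big(e^{2\pi i2^jz_1}\prod_{l=1}^dQ_j(z_l)\Big),\qquad z\in\R^d .
\]
It is even and has mean zero. Its frequencies $k$ satisfy $2^j\le|k_1|<2^{j+1}$, so different $\psi_j$ have disjoint spectra. Moreover,
\[
|\psi_j|\le1,\qquad|\hat\psi_j|\le2^{-jd/2},\qquad\int_{[0,1)^d}\psi_j^2=2^{-d-1},\qquad|\nabla^k\psi_j|\le\kappa(k)2^{jk},
\]
the last bound by Bernstein's inequality.

Identify $I$ with $[0,1)^d\times[0,1]$ by a measure preserving Borel isomorphism. Write $u=(z,w)$ and let $X_u(0)=z$. Let $\mathcal J$ be a finite set of indices, and let $S_j\subset[0,\frac12]$, $j\in\mathcal J$, be disjoint sets of measures $m_j$. Define
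\[
G'((z,w),(z',w'))=\frac12+\frac12\sum_{j\in\mathcal J}\psi_j(z-z')\big(\one_{\{w\in S_j,\,w'>1/2\}}+\one_{\{w'\in S_j,\,w>1/2\}}\big).
\]
This is a graphon, and all its degrees equal $\frac12$.

To bound its cut distance from $G$, test either half of $G'-G$ against functions bounded by $1$. The result is at most $\frac12\sum_jm_j\|\psi_j*g\|_{L^2}$ for some function $g$ on the torus with $|g|\le1$. Let $\Pi_j$ be the projection onto the spectrum of $\psi_j$. Then $\|\psi_j*g\|_{L^2}\le2^{-jd/2}\|\Pi_jg\|_{L^2}$ and $\sum_j\|\Pi_jg\|_{L^2}^2\le1$. Hence
\begin{equation}\label{eq:cutG}
\|G'-G\|_\square\le\Big(\sum_{j\in\mathcal J}m_j^2\,2^{-jd}\Big)^{1/2}.
\end{equation}

For $\tau\ge0$ put $\phi=\sum_j2^{-j\tau}\psi_j$. If $\tau$ is not an integer, the sum runs over all $j\ge0$. If $\tau$ is an integer, $\mathcal J$ will be a singleton and the sum runs over $\mathcal J$. In both cases $\|\phi\|_\tau\le\kappa$. Let $\mathbf e$ be the first unit vector. We use one of two sets of coefficients.
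\begin{enumerate}[(i)]
\item If $\theta=2+\alpha$, take $\tau=\alpha$, $b(x,y)=\phi(x-y)\mathbf e$, $\sigma_0=\mathrm{Id}$ and $\sigma=0$.
\item Otherwise $\theta=1+\gamma$. Take $\tau=\gamma$, $b=0$, $\sigma_0=0$ and $\sigma(x,y)=(2+\frac12\phi(x-y))\mathrm{Id}$.
\end{enumerate}
In (ii) we have $|\phi|\le2$, so Condition \ref{cond:standing}(c) holds for $G$ and $G'$.

\subsection{Proof of Theorem \ref{thm:lower}}
(a) The fixed point map in the proof of Proposition \ref{prop:wp} preserves the closed set of families of the form $\nu_{(z,w),t}=\delta_z*\rho_{w,t}$. So, for $G'$, the process $X_{(z,w)}$ has the law of $z+Y_w$, where the law of $Y_w$ does not depend on $z$. The coefficients are bounded, so $\E|Y_w(t)|\le\kappa\sqrt t$. Since $\phi$ has mean zero, the solution for $G\equiv\frac12$ is $z+B$ in both (i) and (ii).

Let $w\in S_j$. The mean field of $\phi$ felt by the particle $(z,w)$ at the position $z+y$ is
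\[
V_w(t,y)=2^{-j\tau-1}\int_{1/2}^1\E\,\Theta_j(y-Y_{w'}(t))\,dw',\qquad\Theta_j(y):=\int_{[0,1)^d}\psi_j(\zeta)\psi_j(\zeta+y)\,d\zeta .
\]
Here we used that the spectra are disjoint. Since $\Theta_j(y)\ge2^{-d-1}-\kappa2^j|y|$, there is $c_1\in(0,T]$ such that
\begin{equation}\label{eq:force}
\E V_w(t,Y_w(t))\ge c\,2^{-j\tau}\qquad\text{for }t\le t_*:=c_14^{-j}.
\end{equation}

In (i), $Y_w$ has drift $V_w\mathbf e$, so $\E Y_w(t_*)\cdot\mathbf e\ge c2^{-j\tau}t_*$. In (ii), $Y_w$ has diffusion coefficient $(1+\frac12V_w)\mathrm{Id}$, so $\E|Y_w(t_*)|^2\ge d\,t_*(1+c2^{-j\tau})$. The root mean square of $Y_w(t_*)$ then exceeds that of $B(t_*)$ by at least $c2^{-j\tau}\sqrt{t_*}$. In both cases $W_{2,T}(\mu_u,\mu_u')\ge c2^{-j\theta}$, and therefore
\begin{equation}\label{eq:lower}
\int_IW_{2,T}(\mu_u,\mu_u')^2\,du\ge c\sum_{j\in\mathcal J}m_j\,2^{-2j\theta}.
\end{equation}
We now make three choices. By \eqref{eq:cutG}, each gives $\|G'-G\|_\square\le\eps$.
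\begin{itemize}
\item Take $\mathcal J=\{0\}$ and $m_0=\eps/2$. The right side of \eqref{eq:lower} is at least $c\eps$.
\item Take $\mathcal J=\{J\}$ and $m_J=\frac12$, where $J$ is least with $2^{-Jd/2}\le\eps$. The right side is at least $c\eps^{4\theta/d}$.
\item If $d=4\theta$ and $\theta$ is not an integer, take $\mathcal J=\{0,\dots,J\}$ and $m_j=\frac182^{(j-J)d/2}$, where $J$ is least with $2^{-Jd/2}\sqrt{J+1}\le\eps$. The right side is at least $c(J+1)2^{-Jd/2}\ge c\eps\sqrt{\log(e+1/\eps)}$.
\end{itemize}
This proves the first claim.

For the particle systems, let $G_n$ be the block average of $G'$, and take $\beta_n=1$, $\xi_{ij}^n=G_{ij}^n$ and $X_i^n(0)=\bar X_i(0)$. Averaging does not increase the cut norm, so $\|G_n-G\|_\square\le\eps$. Inequality \eqref{eq:triangle} holds for this system, and $\mathcal E_n'\to0$ by Theorem \ref{thm:main}. The lower bound on $\liminf_n\mathcal E_n$ follows.

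(b) Take $b\equiv\mathbf e$, $\sigma_0=\mathrm{Id}$, $\sigma=0$, equal initial states, and Bernoulli weights of mean $\beta_n/2$. Then $X_i^n(t)-\bar X_i(t)=t(a_i-\frac12)\mathbf e$. Hence $\mathcal E_n=T^2\operatorname{Var}a_1\ge T^2/(4n\beta_n)$.

(c) Use (i) with $\tau=1$ and $\mathcal J=\{j\}$, but with $\sigma_0=0$. The system is well posed by \cite[Proposition 2.1]{BCW}, and Picard iteration again gives translation invariance. For $G$ the particles do not move. For $G'$ we have $|Y_w(t)|\le2^{-j}t$, so \eqref{eq:force} holds with $t_*$ independent of $j$. Thus \eqref{eq:lower} holds with $1$ in place of $\theta$, and the first two choices above give the claim. \qed

\end{document}
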